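\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\def\G{\Gamma}
\def\D{\Delta}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\vg{\mathrm{vg}}
\def\cg{\mathrm{cg}}

\begin{document}

\title{Finite Quotients and the Genus of Links in Thickened Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite quotients of the covering group of a link in a thickened surface determine its virtual genus. The symplectic rank of the group is identified for every link, correcting a theorem of Carter, Silver and Williams. It is attained by a twisted Alexander matrix and, for knots, by a twisted Alexander polynomial.
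\end{abstract}

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus $g\ge1$, and let $\G=\pi_1S$. The \emph{covering group} $\tilde\pi_\ell$ of a link $\ell\subset S\times I$ is the fundamental group of the complement of its preimage in $\tilde S\times I$, regarded as a group with operators $\G$. The \emph{virtual genus} $\vg(\ell)$ is the least total genus of a surface on which the virtual link represented by $\ell$ has a diagram. A \emph{carrier} is a compact subsurface $F\subset S$ such that $\ell$ is isotopic into $F\times I$, and the \emph{carrier genus} $\cg(\ell)$ is the least total genus $g(F)$ of a carrier. Thus $\vg(\ell)\le\cg(\ell)\le g$, with equality throughout for a representative of minimal genus.

Carter, Silver and Williams introduced $\tilde\pi_\ell$ in \cite{csw}. Their Theorem 6.1 asserts that its symplectic rank is $2\vg(\ell)$ for any representative of a non-split virtual link. That rank is a minimum over all presentations. Their Alexander polynomial bounds it from below, but not sharply \cite[Example 7.2]{csw}. Chrisman, Davis and Poudel \cite{cdp} obtained better bounds from quantum supergroups. To our knowledge, no family of such bounds has been proved sharp. (Normal surface theory offers a geometric approach to the problem; see \cite{int}.)

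The assertion of \cite{csw} needs a correction: it fails for a two-crossing diagram of the trivial virtual knot (Example \ref{counter}). We prove the following.
\begin{itemize}
\item For every link, split or not, the symplectic rank of $\tilde\pi_\ell$ is $2\cg(\ell)$. It is attained by a single twisted Alexander matrix over any prescribed prime field $\F_p$ (Theorem \ref{rank}). Hence these matrices certify every minimal representative of a non-split link (Corollary \ref{minimal}).
\item For every knot the rank is attained by a single twisted Alexander polynomial (Theorem \ref{poly}). For links, all of the twisted polynomials can fail (Example \ref{stack}).
\item The virtual genus of every link is determined by the finite quotients of the covering group of any representative (Theorem \ref{genus}).
\end{itemize}
The genus computations in the examples of \cite{csw} are unaffected by the correction.

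We rely on two deep results: the description of abelian subgroups of profinite 3-manifold groups by Wilton and Zalesskii \cite{wz17,wz19}, and the detection of the Thurston norm by Friedl and Vidussi \cite{fv}. The classical analogue of Theorem \ref{genus}, that finite quotients determine the genus of a knot, is due to Boileau and Friedl \cite{bf}.

\section{Carriers and windows of a link in a thickened surface.}

Let $X$ be the exterior of $\ell$, and let $G=\pi_1X$. We identify $\G$ with the group of $S\times\{1\}$, so that $G=\tilde\pi_\ell\rtimes\G$ \cite[Proposition 2.4]{csw}. The projection is denoted by $q:G\to\G$. The surface $S\times\{0\}$, joined to the basepoint by a vertical arc, gives a second section $\gamma\mapsto\gamma_-$ of $q$.

A presentation $\langle a_1,\dots\mid r_1,\dots\rangle_\G$ of $\tilde\pi_\ell$ is a presentation of $G$ relative to $\G$, in which $a^\gamma=\gamma a\gamma^{-1}$. A diagram with $n$ arcs and $n$ crossings gives a Wirtinger presentation. This describes $X$ as a collar of $S\times\{1\}$ with $n$ 1-handles and $n$ 2-handles attached.

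Suppose that the diagram lies in a subsurface $F$. For each component $F_j$, lift its arcs and crossings to one component of the preimage of $F_j$ in $\tilde S$. The presentation then falls into blocks, and the operators in the $j$th block lie in the image of $\pi_1F_j$. We call such a presentation \emph{adapted} to $F$. A homomorphism defined on $\G$ \emph{kills} $F$ if it is trivial on the group of each component. We write $F^+$ for the union of the components of positive genus.

If $X$ is reducible, then part of $\ell$ lies in a ball that misses the rest. Deleting all such parts leaves a possibly empty link $\ell_0$ with irreducible exterior and with the same virtual and carrier genera. Moreover $G=G_0*B$, where $G_0$ is the group of the exterior of $\ell_0$. Any free product $G_0*B$, with $B$ finitely generated and $q(B)=1$, will be called an \emph{enlargement} of $G_0$.

\begin{definition}
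Assume that $X$ is irreducible. A \emph{window} for $\ell$ is a compact subsurface $P\subset S$, with all boundary circles essential, such that:
\begin{enumerate}
\item[(W1)] $\ell$ is disjoint from $P\times I$;
\item[(W2)] if $D\le\G$ is nontrivial and finitely generated, and $D_-$ is conjugate in $G$ into $\G$, then $D$ is conjugate in $\G$ into the group of a component of $P$.
\end{enumerate}
\end{definition}

\begin{lemma}
If $X$ is irreducible, then after an isotopy $\ell$ has a window.
\end{lemma}

\begin{proof}
The characteristic submanifold of the pair $(X,S\times\partial I)$ is a union of $I$-bundles and Seifert fibered spaces. Every essential map of an $I$-bundle with nontrivial fundamental group can be homotoped into it \cite{js,jo}. A subgroup $D$ as in (W2) is the group of a compact surface $\Phi$. The conjugacy provides an essential map $\Phi\times I\to X$ with its ends in $S\times\{0\}$ and $S\times\{1\}$. This map is homotopic into a component that meets both surfaces.

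Consider all such components. Keep those that are $I$-bundles, which are products running from bottom to top. In each of the others, keep a neighborhood of one fibered annulus running from bottom to top. Any $D$ carried by such a component is conjugate into the group of its fiber. The frontier of what has been kept consists of disjoint incompressible annuli, and an isotopy of $S\times I$ makes them vertical \cite[Lemma 3.4]{wald}. The kept part is then $P\times I$ for a window $P$.
\end{proof}

The closure of the complement of a window is a carrier. In a finite cover of $S$, the preimage of a window is a window for the preimage of $\ell$.

By Kuperberg's theorem \cite{kup}, each virtual link has a unique representative that cannot be destabilized. Consequently the virtual genus is additive over the components of a disconnected supporting surface, and $\vg(\ell)=g$ if $\ell$ has an empty window.

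\section{Twisted invariants from the covering group.}

Orient $\ell$ and put $H=H_1(S;\Z)$. Then $H_1X=H\times\langle t_1,\dots,t_d\rangle$, where the $t_i$ are meridians. Let $A=(\partial r_j/\partial a_i)$ be the $n\times n$ Fox matrix over $\Z G$ of a square presentation, the operators being treated as constants.

Let $\K$ be a field and $\rho:G\to GL_\nu(\K)$ a representation. Replacing each $v\in G$ by $\rho(v)[v]$ gives the \emph{twisted Alexander matrix} $A^\rho$ over $\K[H_1X]$. Let $\D_i^\rho$ be the greatest common divisor of its minors of size $n\nu-i$. For trivial $\rho$ these are the matrix and the polynomials of \cite{csw}, taken over $\K$.

For a finite-dimensional $G$-module $V$, let $h(V)$ be the dimension of the space of crossed homomorphisms $G\to V$ that vanish on $\G$. Such a map is determined by its values on the $a_i$, subject to the linear equations given by $A$. Thus the nullity of $A^\rho$ at a character $\xi:H_1X\to\bar\K^*$ is $h(\rho\otimes\xi)$.

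Characters of $\G$ are regarded as characters of $G$ through $q$. If a character $\chi$ of $\G$ is trivial on all operators in the relators of some presentation, then tensoring with $\chi$ does not change the equations. Using an adapted presentation, we find that
\begin{equation}\label{invariance}
h(V\otimes\chi)=h(V)\quad\text{for all $V$, whenever $\chi$ kills a carrier.}
\end{equation}
An enlargement adds $\dim Z^1(B;V)$ to both sides, and every module extends to the enlargement. Hence the set of $\chi$ for which $h(V\otimes\chi)=h(V)$ for all $V$ is not changed by enlargement.

The \emph{symplectic rank} $rk_s(W)$ of a subspace $W\subset H\otimes\R$ is the rank of the intersection form on $W$. The image of $H_1(F)$ has symplectic rank $2g(F)$, and so does the image of $H_1(F^+)$. As in \cite{csw}, $rk_s(\tilde\pi_\ell)$ is the least symplectic rank of the span of the operators in the relators of a presentation. For a polynomial $\D$, we let $W_\D$ be the span of the $H$-components of the quotients of its monomials, and put $rk_s(\D)=rk_s(W_\D)$. A class $\phi\in H^1(S;\Z)$ annihilates $W_\D$ exactly when $\D$ is homogeneous for the grading defined by $\phi$.

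\begin{definition}
Let $\mathcal N_\rho$ be the group of all $\phi\in H^1(S;\Z)$ such that
$$h(\rho\otimes\xi z^\phi)=h(\rho\otimes\xi)$$
for all characters $\xi$ and all $z\in\bar\K^*$. The \emph{symplectic rank} $rk_s(A^\rho)$ is that of the annihilator of $\mathcal N_\rho$ in $H\otimes\R$.
\end{definition}

This number depends only on the zero sets of the ideals of minors of $A^\rho$. It can therefore be computed from any one diagram.

\begin{prop}\label{chain}
For all $\ell$ and $\rho$,
$$rk_s(\D_0^\rho)\le rk_s(A^\rho)\le rk_s(\tilde\pi_\ell)\le2\cg(\ell).$$
\end{prop}

\begin{proof}
If $\D_0^\rho$ is not $\phi$-homogeneous, choose $\xi$ at which its top and bottom homogeneous parts are nonzero. Then $\D_0^\rho(\xi z^\phi)$ vanishes for some but not all $z$, and so $\phi\notin\mathcal N_\rho$. This gives the first inequality. The second holds because a class that annihilates the operators in the relators of a presentation lies in $\mathcal N_\rho$. Adapted presentations give the third.
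\end{proof}

\section{Profinite completions.}

Hats denote profinite completions, and bars denote closures. Fix a prime $p$. A \emph{$p$-element} of a profinite group is one whose order in each finite quotient is a power of $p$. The $p$-elements form a closed set. Every element $v$ has a \emph{$p$-part} in $\overline{\langle v\rangle}$. This is a $p$-element having the same image as $v$ in every $p$-group quotient. Surface groups are good in the sense of Serre, so $\hat\G$ is torsion-free and has the same cohomology with finite coefficients as $S$.

\begin{theorem}[Wilton--Zalesskii]\label{wz}
Let $N$ be a compact, orientable, irreducible 3-manifold whose boundary is a nonempty union of incompressible tori. Every closed subgroup of $\widehat{\pi_1N}$ isomorphic to $\Z_p^2$ is conjugate into $\bar J$, where $J\le\pi_1N$ is the group of a Seifert fibered JSJ piece or of a boundary torus of a hyperbolic piece.
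\end{theorem}

This combines three statements. The action on the profinite JSJ tree is acylindrical (\cite[Proposition 4.2]{wz19}; see \cite[Section 2]{wilkes} for manifolds with boundary). An abelian group that is not procyclic and acts acylindrically fixes a vertex \cite[Lemma 3.3]{wz19}. In a hyperbolic piece, such a group is peripheral \cite[Proposition 3.1]{wz19}; see also \cite[Theorem 9.3]{wz17}. We use only that $J$ is finitely generated and has an infinite cyclic normal subgroup.

For the rest of this section, $X$ is irreducible, $P$ is a window with components $P_i$, and $F$ is the closure of $S\setminus P$. We assume that $F^+\ne\emptyset$.

Let $N$ be the exterior of $\ell$ in $S\times S^1$, obtained from $X$ by gluing top to bottom. It satisfies the hypotheses of Theorem \ref{wz}. Its group is
$$\Pi=\langle G,s\mid s\gamma_-s^{-1}=\gamma\ \ (\gamma\in\G)\rangle .$$
Inclusion in $S\times S^1$ induces $(q,\sigma):\Pi\to\G\times\Z$, with $\sigma(s)=1$.

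\begin{lemma}\label{prowindow}
Let $x\in\hat\G$ be a nontrivial $p$-element. If $x_-$ is conjugate in $\hat G$ into $\hat\G$, then $x$ is conjugate in $\hat\G$ into some $\overline{\pi_1P_i}$.
\end{lemma}

\begin{proof}
Write $x_-=vx'v^{-1}$ with $v\in\hat G$ and $x'\in\hat\G$. Replacing $v$ by $v\,q(v)^{-1}$, we may assume that $q(v)=1$, and then $x'=x$. So $sv$ commutes with $x$ in $\hat\Pi$. The element $x$ and the $p$-part of $sv$ generate an abelian pro-$p$ group. Its image under $(q,\sigma)$ is $\overline{\langle x\rangle}\times\Z_p$, so it is isomorphic to $\Z_p^2$. By Theorem \ref{wz} it is conjugate into $\bar J$, where $J$ has an infinite cyclic normal subgroup $\langle f\rangle$. Note that $\sigma(J)\ne0$.

Let $\Pi$ act on the Bass--Serre tree of the HNN extension. An element $b$ with $\sigma(b)\ne0$ is hyperbolic, and its axis contains two consecutive, coherently oriented edges. A subgroup $D$ fixing these edges is conjugate to a subgroup of $\G_-$ that is also conjugate in $G$ into $\G$. By (W2), we obtain:

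\smallskip
$(*)$ If $D\ne1$ is finitely generated and fixes the axis of $b$ pointwise, then $q(D)$ is nontrivial and conjugate into some $\pi_1P_i$.
\smallskip

Suppose that $f$ is hyperbolic. Then $J$ preserves its axis. Let $J_0$ be the subgroup fixing the axis pointwise. Since $\sigma(J_0)=0$ and $\sigma(J)\ne0$, the quotient $J/J_0$ is not dihedral. Hence $J=J_0\rtimes\langle b\rangle$ with $\sigma(b)\ne0$. The group $J_0$ is finitely generated, because $J_0\times\langle f\rangle$ has finite index in $J$. As $\sigma$ is injective on $\overline{\langle b\rangle}$, we have $\bar J\cap\ker\sigma=\bar J_0$. So $x$ is conjugate into $\bar J_0$, and $(*)$ applies to $J_0$.

Suppose that $f$ is elliptic. Its fixed subtree is $J$-invariant, so it contains the axis of any $b\in J$ with $\sigma(b)\ne0$. By $(*)$, $q(f)$ is a nontrivial element of a conjugate of some $\pi_1P_i$. Since $P$ and $F^+$ are both nonempty, $g\ge2$. Therefore $q(J)$, which normalizes $\langle q(f)\rangle$, lies in the maximal cyclic subgroup containing $q(f)$. That subgroup lies in the same conjugate of $\pi_1P_i$, and its closure contains a conjugate of $x$.
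\end{proof}

The next proposition is a converse to \eqref{invariance}. Its proof begins with the counting argument of Lov\'asz \cite{lov}. The use of duality to locate annuli is in the spirit of Kropholler and Roller \cite{kr}.

\begin{prop}\label{key}
Let $\F$ be a finite field, and let $\chi:\G\to\F^*$ be a character that does not kill $F^+$. Then $h(V\otimes\chi)\ne h(V)$ for some finite $\F G$-module $V$.
\end{prop}

\begin{proof}
Let $p$ be the characteristic of $\F$. Let $F_0$ be a component of $F^+$ on which $\chi$ is nontrivial. Assume that $h(V\otimes\chi)=h(V)$ for all finite $V$.

\medskip\noindent\emph{Step 1: an isomorphism of modules.}
Let $M$ be the kernel of the augmentation $\F[G/\G]\to\F$, a finitely generated $\F G$-module. A crossed homomorphism $c$ vanishing on $\G$ corresponds to the module map $v\G-\G\mapsto c(v)$. Thus $h(V)=\dim\mathrm{Hom}(M,V)$.

By assumption, $M$ and $M\otimes\chi$ have equally many homomorphisms to each finite module. By induction on the size of the target, they have equally many epimorphisms. Let $K\le\ker\chi$ be normal of finite index in $G$, and let $M_K$ be the finite module of coinvariants. Then $M\otimes\chi$ maps onto $M_K$, and so $M_K\otimes\chi\cong M_K$. The sets of these isomorphisms are finite and nonempty, and they form an inverse system. Hence
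\begin{equation}\label{iso}
\hat M\cong\hat M\otimes\chi,\qquad\text{where }\hat M=\varprojlim M_K .
\end{equation}

Let $U$ range over the finite-index subgroups of $G$ containing $\G$. Put
$$Y=\varprojlim G/U=\hat G/\hat\G,\qquad E=\varprojlim\F[G/U].$$
Every map from $M$ to a finite module factors through the augmentation kernel of some $\F[G/U]$: take $U=\{v\mid c(v)=0\}$. We therefore have an exact sequence
\begin{equation}\label{aug}
0\to\hat M\to E\to\F\to0 .
\end{equation}
From now on $\G$ acts on all of these objects through $\gamma\mapsto\gamma_-$, so that the modules become local systems on $S$. By Lemma \ref{prowindow}, a nontrivial $p$-element of $\hat\G$ that fixes a point of $Y$ is conjugate into some $\overline{\pi_1P_i}$. We contradict \eqref{iso} by comparing the restriction maps from $S$ to $F_0$.

\medskip\noindent\emph{Step 2: the map $H^1(S;\hat M)\to H^1(F_0;\hat M)$ is nonzero.}
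Otherwise the connecting homomorphism of \eqref{aug} sends $1$ to zero on $F_0$. Then there is a $\pi_1F_0$-invariant element $\mu\in E$ of augmentation $1$. Choose a loop $\gamma$ in $F_0$ having intersection number $1$ with another loop in $F_0$, and let $x$ be its $p$-part.

The element $x$ preserves $\mu$, and its orbits in $G/U$ have $p$-power size. It therefore has a fixed point in each $G/U$, and hence in $Y$. So $x$ is conjugate into some $\overline{\pi_1P_i}$. But $x$ and $\gamma$ have the same class in $H_1(S;\F_p)$, and this class is not orthogonal to $H_1(F_0;\F_p)$. This is a contradiction.

\medskip\noindent\emph{Step 3: an injectivity statement.}
Let $C_U$ be the module of functions $G/U\to\F$, tensored with $\chi^{-1}$. Let $C=\varinjlim C_U$, whose elements are the locally constant functions on $Y$. We claim that $H^1(S;C)\to H^1(P;C)$ is injective.

Let $u:\G\to C$ be a cocycle representing a nonzero class in the kernel. It takes values in some $C_{U_0}$, and so it extends continuously to $\hat\G$. For each $U\le U_0$, its class in $H^1(\G;C_U)$ is nonzero. By Shapiro's lemma, there is a point $y\in G/U$ such that $\gamma\mapsto u(\gamma)(y)$ is a nontrivial class on the stabilizer $\G_y$. This class remains nontrivial on $\G_y\cap\ker\chi$, which has index prime to $p$. There it is a homomorphism to the additive $p$-group $\F$. Passing to a $p$-part, we find a $p$-element $x$ that fixes $y$ and has $u(x)(y)\ne0$.

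By compactness of $\hat\G\times Y$, there are a $p$-element $x\in\hat\G$ and a point $y\in Y$ with $xy=y$ and $u(x)(y)\ne0$. Then $x$ lies in a conjugate of some $\overline{\pi_1P_i}$. The cocycle $u$ is a coboundary on $\pi_1P_i$, hence on its closure and on every conjugate of the closure. So $u(x)=xw-w$ for some $w\in C$. As $x$ is a $p$-element, $\chi(x)=1$. Thus $u(x)(y)=w(x^{-1}y)-w(y)=0$, a contradiction.

\medskip\noindent\emph{Step 4: the map $H^1(S;\hat M\otimes\chi)\to H^1(F_0;\hat M\otimes\chi)$ is zero.}
The module $E\otimes\chi$ is the linear dual of $C$. By Step 3, $H_1(P;E\otimes\chi)\to H_1(S;E\otimes\chi)$ is onto. By Poincar\'e duality, so is $H^1(S,F;E\otimes\chi)\to H^1(S;E\otimes\chi)$. Thus every class in $H^1(S;E\otimes\chi)$ restricts to zero on $F_0$.

Since $\chi$ is nontrivial on $F_0$, we have $H^0(F_0;\chi)=0$. By \eqref{aug}, $H^1(F_0;\hat M\otimes\chi)$ injects into $H^1(F_0;E\otimes\chi)$. This proves the claim.

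\medskip
Steps 2 and 4 together contradict \eqref{iso}.
\end{proof}

\section{Symplectic rank.}

\begin{theorem}\label{rank}
For every link $\ell\subset S\times I$ and every prime $p$, there is a representation $\rho:G\to GL_\nu(\F_p)$ such that
$$rk_s(A^\rho)=rk_s(\tilde\pi_\ell)=2\cg(\ell).$$
\end{theorem}

\begin{proof}
Assume that $\cg(\ell)>0$, as we may by Proposition \ref{chain}. Let $F$ be the closure of the complement of a window for $\ell_0$. Proposition \ref{key} holds for the enlargement $G$ of $G_0$.

Consider representations over $\bar\F_p$. For fixed $\xi$ and $\phi$, the function $z\mapsto h(\rho\otimes\xi z^\phi)$ takes its minimum value at all but finitely many $z$. A sum of two such functions is constant only if both are. Hence $\mathcal N_{\rho\oplus\rho'}=\mathcal N_\rho\cap\mathcal N_{\rho'}$. Each $\mathcal N_\rho$ is a direct summand of $H^1(S;\Z)$, because $\bar\F_p^*$ is divisible. So if $\mathcal N_\rho$ has least possible rank, then it is contained in every $\mathcal N_{\rho'}$. Choose such a $\rho$. It is defined over a finite field, and restricting scalars to $\F_p$ gives a representation that contains $\rho$ as a summand over $\bar\F_p$. We may thus take $\rho$ over $\F_p$.

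If $\phi$ does not kill $F^+$, then neither does $z^\phi$ for some $z\in\bar\F_p^*$. By Proposition \ref{key}, $\phi\notin\mathcal N_{\rho'}$ for some $\rho'$, and so $\phi\notin\mathcal N_\rho$. The annihilator of $\mathcal N_\rho$ therefore contains the image of $H_1(F^+)$. Hence $rk_s(A^\rho)\ge2g(F)\ge2\cg(\ell)$, and Proposition \ref{chain} completes the proof.
\end{proof}

Call $\ell$ \emph{stacked} if it is isotopic to a link that misses $S\times\{1/2\}$ and has components on both sides. A knot is never stacked. The condition plays the role of horizontal primeness in the work of Juh\'asz \cite{juh}.

\begin{theorem}\label{poly}
If $\ell$ is not stacked, then there is a complex representation $\rho$ of $G$ with finite image such that $rk_s(\D_0^\rho)=2\cg(\ell)$.
\end{theorem}

We need a topological proposition. Let $x_N$ denote the Thurston norm of $N$ \cite{th}, and regard $\sigma$ and $H^1(S)$ as lying in $H^1(N)$. The use of double curve sums and product annuli below is similar to that of Agol and Zhang \cite{az}.

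\begin{prop}\label{norm}
Assume that $g\ge2$, that $X$ is irreducible and that $\ell$ is not stacked. Let $\phi\in H^1(S;\Z)$ be primitive, let $n>0$, and put $\psi_\pm=n\sigma\pm\phi$. Then $x_N(\psi_\pm)\ge n(2g-2)$. If equality holds for both signs, then $\phi$ kills a carrier of $\ell$.
\end{prop}

\begin{proof}
In $S\times S^1$, any class $n\sigma+\phi'$ with $\phi'\in H^1(S;\Z)$ is fibered and has norm $n(2g-2)$. An incompressible closed surface of genus at least two in $S\times S^1$ is isotopic to a horizontal one, whose complement is a product. It follows that a norm-minimizing surface without spheres in such a class consists of parallel fibers, together with null-homologous tori.

Take a norm-minimizing surface in $N$ dual to $\psi_\pm$, with no spheres and with coherently oriented essential boundary on each torus. Its boundary circles are meridians, since $\psi_\pm$ vanishes on meridians. Cap them with disks. No sphere results, because a sphere in $S\times S^1$ has zero intersection number with each component of $\ell$. So each disk lowers the complexity by one. This proves the inequality. In case of equality the surface is closed, and we obtain connected fibers $\Sigma_\pm$ for $\psi_\pm$ that are disjoint from $\ell$.

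Among all such transverse pairs, choose one with the fewest circles of intersection. These circles cut $\Sigma_+$ and $\Sigma_-$ into \emph{pieces}. No piece is a disk, and no annular piece of one surface has both ends on the same side of the other. Indeed, such a piece of $\Sigma_-$, say, is parallel in $\Sigma_+\times I$ to a subsurface of $\Sigma_+$ \cite[Corollary 3.2]{wald}. Exchange that subsurface for the piece and push off slightly. The result is a fiber that still misses $\ell$ and has fewer circles of intersection with $\Sigma_-$.

Let $\Sigma$ be the oriented double curve sum of $\Sigma_+$ and $\Sigma_-$. It is dual to $2n\sigma$, and it has no spheres. Along each seam, a piece of $\Sigma_-$ on the positive (respectively negative) side of $\Sigma_+$ is joined to a piece of $\Sigma_+$ on the positive (respectively negative) side of $\Sigma_-$.

Suppose that $\Sigma$ has a torus component. It is made of annular pieces. Let $c$ be a seam on it, and let $\gamma$ be a loop on it that crosses each piece once. By the rule just stated, $\gamma$ crosses all of the pieces of $\Sigma_-$ in the same direction relative to $\Sigma_+$. Hence $\psi_+(\gamma)\ne0$, whereas $\psi_+(c)=0$ and $c$ is essential. So $c$ and $\gamma$ generate a copy of $\Z^2$ in the kernel $\G$ of $\sigma$ on $\pi_1(S\times S^1)$. This is impossible.

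Thus $\Sigma$ is norm-minimizing, and it consists of $2n$ fibers for $\sigma$. These cut $S\times S^1$ into layers homeomorphic to $S\times I$. Each circle of $\Sigma_+\cap\Sigma_-$ leaves an incompressible annulus that misses $\ell$ and runs from the bottom to the top of a layer. These annuli cut the layers into the complementary regions of $\Sigma_+\cup\Sigma_-$. On each region both $\psi_+$ and $\psi_-$ vanish, and hence so does $\phi$.

Lift $\ell$ to $S\times(0,1)\subset S\times\R$. Since $\ell$ is not stacked, the lift lies in a single lifted layer. An isotopy makes this layer level and its annuli vertical. Then $\ell$ lies over a subsurface that is killed by $\phi$.
\end{proof}

We now prove Theorem \ref{poly}.

\begin{proof}
Assume that $\cg(\ell)>0$. Since $\ell$ is not stacked, $X$ is irreducible. We use \cite[Theorem 1.2]{fv}: if $Z$ is a compact, orientable, irreducible 3-manifold with nonempty toral boundary, then there is a representation $\alpha:\pi_1Z\to U(\nu)$ with finite image such that the twisted torsion satisfies
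$$\deg\tau(Z,\psi,\alpha)=\nu\,x_Z(\psi)\quad\text{for all nonzero }\psi\in H^1(Z;\Z).$$
Here the zero torsion has degree $0$.

Given $\rho$, let $\D\in\C[H]$ be the result of setting all $t_i=1$ in $\D_0^\rho$. It is the twisted torsion of the pair $(X,S\times\{1\})$. Since $W_\D\subset W_{\D_0^\rho}$, it suffices to show that $rk_s(\D)\ge2\cg(\ell)$.

Suppose first that $g=1$. Take $Z=X$ and $\rho=\alpha$. For $\phi\ne0$ in $H^1(S;\Z)$, the torus $S\times\{1\}$ has trivial torsion, so $\tau(X,\phi,\rho)$ is the specialization of $\D$ along $\phi$. If $\D$ is $\phi$-homogeneous, then $x_X(\phi)=0$. So $\phi$ is dual to a union of tori and annuli, with coherently oriented essential boundary on each boundary torus of $X$. Some annulus meets $S\times\{1\}$. Its other end is not a meridian of $\ell$, as meridians are null-homotopic in $S\times I$. By coherence, it is not on $S\times\{1\}$. The annulus therefore runs to $S\times\{0\}$, and $\cg(\ell)=0$, contrary to assumption. Hence $rk_s(\D)=2$.

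Suppose now that $g\ge2$. Take $Z=N$, and let $\rho$ be the restriction of $\alpha$ to $G$. Let $\tau$ be the twisted torsion of $N$ in the variables $H\times\langle z\rangle$, where $z$ records $\sigma$. It is a Laurent polynomial that specializes to the one-variable torsions \cite[Section 3]{fv}. Its Newton polytope is centrally symmetric, by duality for unitary representations \cite{fkk}. The width $w(\psi)$ of this polytope in the direction $\psi$ is at least $\nu x_N(\psi)$. In particular, $w(\sigma)\ge m=\nu(2g-2)$, and $\tau\ne0$.

With coefficients in $\C(H)^\nu$, the homology of $S$ is concentrated in degree one and has dimension $m$. The chain complex of $N$ is the mapping cone of $i_+-zi_-$, where $i_\pm$ are induced by the inclusions of the top and bottom of $X$. It is acyclic over $\C(H)(z)$, so the homology of $X$ is also concentrated in degree one, with dimension $m$. Fix bases of these two homology groups, and let $c\in\C(H)^*$ be the resulting quotient of the torsions of $X$ and $S$. Multiplicativity of torsion gives, up to units,
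$$\tau=c\det(i_+-zi_-),\qquad\D=c\det(i_+),$$
the determinants being taken on first homology (compare \cite{gs}). As $w(\sigma)\ge m$, the polynomial $\tau$ has degree exactly $m$ in $z$. Its lowest coefficient is $\D$, which is therefore nonzero.

Let $\phi$ be a primitive class for which $\D$ is homogeneous. By symmetry, the highest coefficient of $\tau$ is $\phi$-homogeneous too. For large $n$, the extreme values of $n\sigma\pm\phi$ on the polytope are attained on these two coefficients. Hence
$$\nu x_N(n\sigma+\phi)+\nu x_N(n\sigma-\phi)\le w(n\sigma+\phi)+w(n\sigma-\phi)=2nm .$$
By Proposition \ref{norm}, $\phi$ kills a carrier. By \eqref{invariance} and Proposition \ref{key}, it kills $F^+$, where $F$ is the closure of the complement of a window. Thus $W_\D$ contains the image of $H_1(F^+)$, and $rk_s(\D)\ge2\cg(\ell)$.
\end{proof}

\begin{question}
Our proofs give no bound on the dimension $\nu$. If representations with infinite image are allowed, does one dimension suffice for all knots?
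\end{question}

\section{Applications to virtual links.}

Theorems \ref{rank} and \ref{poly} give a complete test for minimality.

\begin{cor}\label{minimal}
Let $\ell\subset S\times I$ represent a non-split virtual link, and let $p$ be a prime. Then $\vg(\ell)=g$ if and only if $rk_s(A^\rho)=2g$ for some representation $\rho$ over $\F_p$. If $\ell$ is a knot, this holds if and only if $rk_s(\D_0^\rho)=2g$ for some complex representation $\rho$ with finite image.
\end{cor}

\begin{proof}
We must show that $\cg(\ell)=g$ implies $\vg(\ell)=g$. Since $\ell$ is non-split and does not lie in a ball, $X$ is irreducible. For the same reason, $\ell$ lies over a single component of the complement of a window. That component has genus $g$, so the window is empty.
\end{proof}

For a representative that is not minimal, the symplectic rank need not give the virtual genus. Nevertheless, the finite quotients of the group do.

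We say that $\tilde\pi_\ell$ and $\tilde\pi_{\ell'}$ have \emph{the same finite quotients} if there is an isomorphism $\hat G\to\hat G'$ that carries $\hat\G$ onto $\hat\G'$ and $\ker q$ onto $\ker q'$. By the usual compactness argument \cite{dfpr}, this means that the same finite operator groups occur as quotients of both. It holds, in particular, when the two operator groups are isomorphic.

\begin{theorem}\label{genus}
Let $\ell\subset S\times I$ and $\ell'\subset S'\times I$ be arbitrary links. If their covering groups have the same finite quotients, then $\cg(\ell)=\cg(\ell')$ and $\vg(\ell)=\vg(\ell')$.
\end{theorem}

\begin{proof}
We prove the statement for enlargements of the groups of links with irreducible exteriors, the empty link included. Identify the two completions. Then $\hat\G=\hat\G'$, so $S$ and $S'$ have the same genus $g$. We use induction on $g$.

Let $P$ and $P'$ be windows, and let $F$ and $F'$ be the closures of their complements. The proof of Theorem \ref{rank} shows that $g(F)=\cg(\ell)$ and $g(F')=\cg(\ell')$. Let $P^*$ be the closure of $S\setminus F^+$. An open subgroup of $\hat\G$ determines finite covers of $S$ and $S'$. Its preimage under $q$ is, on each side, the completion of an enlargement of the group of the lifted link.

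\medskip\noindent\emph{Step 1: the carrier genus.}
For a prime $r$, embed $\Z/r$ in $\F^*$ for some finite field $\F$. Let $T$ be the group of all $u\in H^1(\hat\G;\Z/r)$ such that $h(V\otimes u)=h(V)$ for every finite module $V$ over $\F$. It depends only on the completions. By \eqref{invariance} and Proposition \ref{key},
$$\{u\mid u\text{ kills }F\}\subset T\subset\{u\mid u\text{ kills }F^+\}.$$
Take orthogonal complements under the cup product, which also depends only on $\hat\G$. Poincar\'e duality gives
\begin{equation}\label{sandwich}
\{u\mid u\text{ kills }P^*\}\subset T^\perp\subset\{u\mid u\text{ kills }P\}.
\end{equation}
The outer spaces are dual to the images of $H_1(F^+)$ and $H_1(F)$. So the cup product has rank $2g(F)$ on $T^\perp$. The same holds for $\ell'$, and therefore $g(F)=g(F')$. This argument applies equally in every finite cover.

\medskip\noindent\emph{Step 2: a continuous map $\theta$ from $\hat\G$ to a finite group that kills $P^*$ also kills $P'$.}
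Otherwise some loop $c$ in $P'$ has image of prime order $r$. Pass to the covers given by $\theta^{-1}\langle\theta(c)\rangle$, where $\theta$ becomes a class $u$ with coefficients in $\Z/r$. Covers of surfaces of positive genus have positive genus. So $u$ belongs to the left-hand space of \eqref{sandwich} for the lift of $\ell$. It then belongs to the right-hand space for the lift of $\ell'$. But $c$ lifts to a loop in the preimage of $P'$ with $u(c)\ne0$, a contradiction.

If $P$ is empty, then Step 2 applies to every $\theta$. So $P'$ is empty, and both virtual genera equal $g$. By symmetry, we may now assume that $P$ and $P'$ are both nonempty.

\medskip\noindent\emph{Step 3: matching the components.}
Let $F_j$ be the components of $F^+$. Cap each with disks to obtain a closed surface $S_j$, of genus $g_j<g$ and with group $\G_j$, supporting a link $\ell_j$. Define $F_i'$, $S_i'$, $g_i'$, $\G_i'$ and $\ell_i'$ in the same way. Planar components give classical links, so
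\begin{equation}\label{add}
\vg(\ell)=\sum_j\vg(\ell_j),\qquad\vg(\ell')=\sum_i\vg(\ell_i').
\end{equation}

There is a map $S\to S_j$ that is the inclusion on $F_j$ and sends the rest of $S$ into a disk containing the caps. It induces an epimorphism $\kappa_j:\hat\G\to\hat\G_j$ that kills $P^*$ and the other components of $F$. By Step 2, $\kappa_j$ kills $P'$. Hence it kills the planar components of $F'$, and it induces maps $f_{ij}:\hat\G_i'\to\hat\G_j$.

Let $\theta:\hat\G\to Q$ be a finite quotient that kills $P$ and $P'$. Let $n_j$ and $n_i'$ be the orders of the images of $\pi_1F_j$ and $\pi_1F_i'$. In the associated cover, the preimage of $F_j$ has $|Q|/n_j$ components, each of genus $1+n_j(g_j-1)$. Planar components lift to planar components. By Step 1, applied to the cover and to the base,
\begin{equation}\label{count}
\sum_j\Bigl(1-\frac1{n_j}\Bigr)=\sum_i\Bigl(1-\frac1{n_i'}\Bigr).
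\end{equation}

First let $\theta$ be $\kappa_j$ followed by a nontrivial finite quotient $Q$ of $\hat\G_j$. The left side of \eqref{count} is $1-1/|Q|<1$, and each nonzero term on the right is at least $1/2$. So exactly one index $i$ has $n_i'>1$, and for it $n_i'=|Q|$. Any two finite quotients are dominated by a third, so $i=i(j)$ does not depend on $Q$. Thus $f_{i(j)j}$ is onto, and the other $f_{ij}$ are trivial.

Next, for $j\ne k$, let $\theta$ be $(\kappa_j,\kappa_k)$ followed by a map of each factor onto $\Z/2$. The left side of \eqref{count} is $1$, so the right side has at least two nonzero terms. Hence $i(j)\ne i(k)$.

Now $g'_{i(j)}\ge g_j$ for all $j$, while $\sum g_i'=\sum g_j$. It follows that $j\mapsto i(j)$ is a bijection and that $g'_{i(j)}=g_j$. Finitely generated profinite groups are Hopfian, so each $f_{i(j)j}$ is an isomorphism.

\medskip\noindent\emph{Step 4: destabilization.}
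Divide the common completion by the closed normal subgroup generated by $\ker\kappa_j\subset\hat\G$. The effect on any presentation is to replace each operator by its image under $\kappa_j$.

In a presentation adapted to $F$, the block of $F_j$ becomes the Wirtinger presentation of $\ell_j\subset S_j\times I$. The other blocks lose their operators and become free factors. So the quotient is the completion of an enlargement of the group of $\ell_j$. By Step 3, a presentation adapted to $F'$ shows that it is also the completion of an enlargement of the group of $\ell'_{i(j)}$. The two descriptions give the same subgroup $\hat\G_j$ and the same projection onto it.

Absorb into the free factors any parts of the two links that now lie in balls. By induction, $\vg(\ell_j)=\vg(\ell'_{i(j)})$. The theorem follows from \eqref{add}.
\end{proof}

\section{Examples.}

\begin{example}\label{counter}
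Begin with the horizontal circle in the torus $\R^2/\Z^2$. Push a finger from $(0,0)$ upward to $(1/2,1)$, so that its tip passes over the circle. The resulting diagram has two crossings, of opposite signs, and two faces, one of them a bigon. Join the two faces by a hollow handle. We obtain a knot $k\subset S\times I$, where $S$ has genus $2$. Removing the handle and withdrawing the finger shows that $\vg(k)=0$.

Label the edges of the diagram $e_1,e_2,e_3,e_4$ in order along the knot, starting with the tip of the finger. Thus $e_1$ and $e_3$ bound the bigon. Put
$$x=e_1e_2,\qquad y=e_1e_4,\qquad u=e_3e_1^{-1}.$$
In the torus, $x$ and $y$ have classes $(0,-1)$ and $(1,1)$, so $x\cdot y=\pm1$. The loop $u$ encircles the handle, and $x,y,u$ are independent in $H_1(S)$.

The arcs are $a=e_4e_1e_2$ and $b=e_3$. With a suitable orientation of the meridians,
$$\tilde\pi_k=\langle a,b\mid b=a\,a^{x^{-1}}a^{-1},\ \ b^{u^{-1}}=a\,a^{y}a^{-1}\rangle_\G .$$
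For the trivial representation, the matrix is
$$\begin{pmatrix}1-t+tx^{-1}&-1\\1-t+ty&-u^{-1}\end{pmatrix}.$$
Up to a unit, its determinant is
$$\D_0(k)=(u-1)(1-t)+t\,(uy-x^{-1}).$$
So $W_{\D_0}$ is spanned by $x$, $y$ and $u$, and it has symplectic rank $2$. The diagram has a carrier of genus $1$. By Proposition \ref{chain},
$$rk_s(\D_0(k))=rk_s(\tilde\pi_k)=2,\qquad\vg(k)=0 .$$

This contradicts Theorem 6.1 and Corollary 6.2 of \cite{csw} as they are stated; the latter is also restated in \cite{cdp}. The proof in \cite{csw} assumes that all destabilizations can be performed at once, along disjoint curves. Here the second becomes possible only after an isotopy across a disk created by the first.
\end{example}

\begin{example}\label{stack}
Let $g\ge2$. Choose homologous nonseparating simple closed curves $\alpha$ and $\beta$ that together fill $S$. For instance, let $\beta$ be the image of $\alpha$ under a high power of a pseudo-Anosov map that acts trivially on homology. Put
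$$\ell=\alpha\times\{1/3\}\ \cup\ \beta\times\{2/3\}.$$
No destabilization is possible, since the curves are essential and fill $S$. Hence $\vg(\ell)=\cg(\ell)=g$.

Removing each curve in turn, from the top down, attaches a torus along a longitude, up to homotopy. So $G$ is obtained from $\G$ by adding meridians $b,a$ and relators $[b,\beta]$, $[a,\lambda]$. Here $\lambda$ is a word in $\G$ and $b$ that represents $\alpha\times\{1/2\}$. The Fox matrix is triangular, and for every $\rho$
$$\D_0^\rho=\det\bigl(1-\rho(\beta)[\beta]\bigr)\,\det\bigl(1-\rho(\lambda)[\lambda]\bigr)\ne0 .$$
The $H$-components of $[\beta]$ and $[\lambda]$ are equal, so $W_{\D_0^\rho}$ is a line. Each $\D_i^\rho$ divides $\D_0^\rho$. Therefore $rk_s(\D_i^\rho)=0$ for all $i$ and all $\rho$, while $g$ is arbitrary.

Thus the hypothesis of Theorem \ref{poly} cannot be dropped, and the matrix in Theorem \ref{rank} cannot be replaced by its polynomials.
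\end{example}

\end{document}
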